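# A short proof of Christ's gluing theorem for Ginzburg algebras of triangulated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ proved that the derived ∞-category of the relative Ginzburg algebra of a triangulated surface is the category of global sections of a perverse schober, and that the sections vanishing at the boundary give the ordinary Ginzburg algebra. We give a short proof over any commutative ring, allowing punctures and self-folded triangles. It rests on one observation: the Ginzburg differential of a triangle is given by the entries of 3×3 matrix equations describing a three-step twisted complex with a null-homotopic endomorphism.

## 1. Introduction

The theorem proved here is due to Christ [C1, Theorems 1 and 2]. It relates Ginzburg algebras [Gi] to the perverse schobers of Kapranov and Schechtman [KS]. Its main difficulty is local: one must identify the category attached to one triangle, together with its three restriction functors.

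**Previous work.** The proof in [C1] has four stages.

1. Semiorthogonal decompositions identify the local category with modules over a triangular dg algebra.
2. After two changes of generating objects, this algebra is compared with the Ginzburg algebra of a triangle. The comparison computes the homology of all nine Hom complexes of the latter, by a simultaneous induction on word length.
3. The restriction functors are identified through their adjoints, using a rotational symmetry and the cotwist.
4. The triangles are glued inductively, with a separate case for self-folded triangles.

The theorem was extended to $n$-angulations in [C2] and to mixed-angulations in [CHQ]. In [C3], Christ proves a general amalgamation theorem and treats triangles of every Dynkin type. There the local category is a relative Calabi–Yau completion studied by Keller and Liu [KL], and the proof of the schober property uses the invertibility of its inverse dualizing bimodule. Mamaev [Ma] gives a related $A_\infty$ construction and leaves the comparison with schobers to future work.

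**What is new.** The new ingredient is the matrix presentation (5) of the local category. It replaces stages 1–3. The Ginzburg differential is read off from matrix entries, and the three restriction functors are read off from a diagonal. We never compute the homology of a Ginzburg algebra. We use no adjoints of restriction functors, no rotational symmetry and no Calabi–Yau structures. The only homology computation in the local argument comes from the two-term bimodule resolution of $k[t]$.

The gluing follows Christ's idea of a pushout of dg categories with auxiliary loops, but is done in one step. Twisted complexes are due to Bondal and Kapranov [BK]. Cancelling pairs of generators and writing differentials as matrix equations are familiar devices from Legendrian contact homology [Ch, NRSSZ]. We use only definitions from [C1]. The general facts we quote are stated in Section 3.

## 2. The theorem

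Fix a commutative ring $k$. Gradings are homological, modules are right modules, and $ba$ means $a$ followed by $b$. We regard a dg path algebra as a dg category whose objects are the vertices. For a dg category $A$, let $\mathcal D(A)$ be the ∞-category of dg modules with quasi-isomorphisms inverted. A dg functor $A\to B$ induces a restriction functor $\mathcal D(B)\to\mathcal D(A)$.

Let $R=k[t]$ be the free associative algebra on a generator of degree $1$, with zero differential. Put $\mathcal N=\mathcal D(R)$, and let
$$F:\mathcal D(k)\to\mathcal N,\qquad \theta:\mathcal N\to\mathcal N$$
be restriction along $t\mapsto0$ and $t\mapsto -t$, respectively. We will use the following sign rule twice.

> **Sign rule.** Raising all degrees of an $R$-module $N$ by $m$, without changing $d$ or the action of $t$, gives a module naturally isomorphic to $\theta^mN[m]$.

Indeed, $N[m]$ has differential $(-1)^md$, and conjugation by $x\mapsto(-1)^{m|x|}x$ multiplies both $d$ and $t$ by $(-1)^m$.

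### The algebras

Let $\mathcal T$ be an ideal triangulation of an oriented marked surface. Number the sides of each triangle $1,2,3$ counterclockwise. A *side* is thus a pair $h=(v,i)$, with $v$ a triangle, and it lies on an edge $e(h)$. A boundary edge carries one side. An internal edge carries two, which belong to the same triangle in the self-folded case.

The *relative Ginzburg algebra* $\mathscr G$ has the edges of $\mathcal T$ as objects. Each triangle contributes arrows of degree $0$ between the edges carrying its sides,
$$a:1\to3,\qquad b:3\to2,\qquad c:2\to1,$$
and reversed arrows $a^*,b^*,c^*$ of degree $1$. Their differentials are
$$da=db=dc=0,\qquad da^*=cb,\qquad db^*=ac,\qquad dc^*=ba. \tag{1}$$
To the three sides we attach the loops
$$\omega_1=cc^*-a^*a,\qquad \omega_2=bb^*-c^*c,\qquad \omega_3=aa^*-b^*b .$$
Each internal edge $e$, with sides $h,h'$, contributes a loop $l_e$ of degree $2$ with
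$$dl_e=\omega_h+\omega_{h'}. \tag{2}$$
The arrows of the triangles and the loops $l_e$ generate $\mathscr G$ freely.

Let $\mathscr G^\circ$ be obtained by deleting the boundary edges and setting every path that meets one equal to zero. By (1) and (2), this is the ordinary, non-completed Ginzburg algebra $\mathscr G(Q^\circ_{\mathcal T},W'_{\mathcal T})$. Here $Q^\circ_{\mathcal T}$ consists of the degree $0$ arrows between internal edges, and $W'_{\mathcal T}=\sum cba$ is summed over the triangles with no boundary side.

### The schober

An exact functor with a right adjoint is *spherical* if the cofibre of the unit (the twist) and the fibre of the counit (the cotwist) are equivalences. The trivalent local model attached to $F$ is the stable ∞-category
$$\mathcal V=\mathcal D(k)\times_{\mathcal N}\operatorname{Fun}(\Delta^2,\mathcal N)=\{(V,\ FV=N_3\to N_2\to N_1)\}, \tag{3}$$
with the three functors
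$$\varrho_i=\operatorname{fib}(N_i\to N_{i-1})[i-1]:\ \mathcal V\to\mathcal N,\qquad N_0=0. \tag{4}$$
This is the definition of $\mathcal V^3_F$ and its restriction functors in [C1, §3.1], written out.

Let $\Gamma$ be the ribbon graph dual to $\mathcal T$. The category $\operatorname{Exit}(\Gamma)$ has the triangles and edges of $\mathcal T$ as objects, and one arrow $h:v\to e(h)$ for each side $h=(v,i)$. A *$\Gamma$-parametrized perverse schober* is a functor $\mathcal F$ from $\operatorname{Exit}(\Gamma)$ to stable ∞-categories such that the three arrows out of each triangle, in their cyclic order, form a diagram equivalent to the local model of a spherical functor.

Its *global sections* are $\mathcal H(\Gamma,\mathcal F)=\lim\mathcal F$. The full subcategory $\mathcal H_{\Gamma^\circ}(\Gamma,\mathcal F)$ consists of the sections whose value at every boundary edge is zero.

Choose a sign $\epsilon_h=\pm1$ for each side, with opposite signs on the two sides of every internal edge. Define
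$$\mathcal F_{\mathcal T}(v)=\mathcal V,\qquad \mathcal F_{\mathcal T}(e)=\mathcal N,\qquad
\mathcal F_{\mathcal T}(h)=\begin{cases}\varrho_i&\text{if }\epsilon_h=(-1)^{i-1},\\ \theta\varrho_i&\text{otherwise,}\end{cases}$$
for $h=(v,i)$. This defines a functor, since $\operatorname{Exit}(\Gamma)$ has no composable non-identity arrows. As in [C1], the local models are glued by the identity or by $\theta$.

**Theorem (Christ).** *For every $k$ and $\mathcal T$ the following hold.*

**(a)** *The functor $F$ is spherical, so $\mathcal F_{\mathcal T}$ is a perverse schober. An equivalence $\mathcal N\simeq\operatorname{Fun}(S^2,\mathcal D(k))$ identifies $F$ with pullback along $S^2\to *$.*

**(b)** $\mathcal H(\Gamma,\mathcal F_{\mathcal T})\simeq\mathcal D(\mathscr G)$.

**(c)** $\mathcal H_{\Gamma^\circ}(\Gamma,\mathcal F_{\mathcal T})\simeq\mathcal D(\mathscr G^\circ)$.

## 3. Standard tools

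We quote four general facts.

**(T1)** Suppose a dg functor $A\to B$ is a quasi-isomorphism on Hom complexes, and every representable $B$-module is built by shifts and cones from those represented by objects in its image. Then $\mathcal D(B)\to\mathcal D(A)$ is an equivalence [Ke, §4.2].

**(T2)** For a small category $I$, regarding a module as a diagram gives an equivalence $\mathcal D(R\otimes k[I])\simeq\operatorname{Fun}(I^{op},\mathcal D(R))$ [HA, 1.3.4.25].

**(T3)** The functor $\mathcal D$ sends disjoint unions to products, and homotopy pushouts in Tabuada's model structure [Ta] to pullbacks. This is part of derived Morita theory [To, §§6–7]. See [Co] for the ∞-categorical form.

**(T4)** For a connected pointed space $X$, there is an equivalence $\operatorname{Fun}(X,\mathcal D(k))\simeq\mathcal D(C_*(\Omega X;k))$. Under it, the constant local system functor is restriction along the augmentation (see [Ho, §4]). By the Bott–Samelson theorem [BS], $H_*(\Omega S^2;k)\cong R$ as algebras.

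A *cell extension* $A\subset A'$ is obtained by freely adjoining finitely many homogeneous arrows one after another, each with differential in the preceding stage. Call $A$ *cellular* if it is a cell extension of a finite disjoint union of copies of $k$. Cell extensions are cofibrations, and cellular dg categories are cofibrant. The pushout of $A\subset A'$ along $A\to B$ adjoins the same arrows to $B$.

The next two lemmas are also standard.

**Lemma 1.** *If $A'$ is obtained from $A$ by freely adjoining two arrows $y,z$ with $dy=z$, then $A\to A'$ is a quasi-equivalence.*

*Proof.* Decompose each Hom complex of $A'$ by the number of occurrences of $y$ and $z$. Every summand other than the Hom complex of $A$ is a sum of tensor products having the contractible complex $ky\to kz$ as a factor. ∎

**Lemma 2.** *Let $A$ be cellular, $A\subset A'$ a cell extension, and $A\to B$ a dg functor. Suppose that the Hom complexes of $B$ are bounded below and degreewise free over $k$. Then restriction gives an equivalence*
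$$\mathcal D(B\sqcup_AA')\simeq\mathcal D(B)\times_{\mathcal D(A)}\mathcal D(A').$$

*Proof.* Choose a trivial fibration $\tilde B\to B$ that is the identity on objects, with $\tilde B$ cofibrant. The Hom complexes of $\tilde B$ are then cofibrant [To, Proposition 2.3]. Lift $A\to B$ to $\tilde B$. The pushout $\tilde B\sqcup_AA'$ is a homotopy pushout, being a pushout of cofibrant objects along a cofibration. By (T1) and (T3), it remains to show that $\tilde B\sqcup_AA'\to B\sqcup_AA'$ is a quasi-isomorphism on Hom complexes.

Give the adjoined arrows positive integer weights, increasing so fast that the differential of each is a combination of words of smaller total weight. Filter both sides by total weight. The associated graded map is a sum of shifted tensor products of the maps $\tilde B(x,y)\to B(x,y)$. These are quasi-isomorphisms of cofibrant complexes, hence homotopy equivalences, and so are their tensor products. ∎

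## 4. One triangle

Informally, an object of (3) is a three-step filtered complex, with a filtered action of $t$ and a null-homotopy of this action that need not respect the filtration. We now write down the dg category that records these data.

### The matrix presentation

Let $C$ have objects $x_1,x_2,x_3$ and be freely generated by the letters in the matrices
$$
\delta=\begin{pmatrix}0&c&-a^*\\0&0&b\\0&0&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}t_1&u_{12}&u_{13}\\0&t_2&u_{23}\\0&0&t_3\end{pmatrix},\qquad
\sigma=\begin{pmatrix}-s_1&w_{12}&w_{13}\\c^*&s_2&w_{23}\\a&b^*&-s_3\end{pmatrix}.
$$
An entry in position $(i,j)$ is an arrow $x_j\to x_i$. We view matrices as endomorphisms of $x_1\oplus x_2[1]\oplus x_3[2]$, so a matrix has degree $m$ when its $(i,j)$ entry has degree $m-i+j$. Give $\delta,\tau,\sigma$ the degrees $-1,1,2$. Then $a,b,c,a^*,b^*,c^*$ have the same degrees and directions as in Section 2.

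With $J=\operatorname{diag}(1,-1,1)$, put
$$\partial X=J\,dX,\qquad \nabla X=\partial X+\delta X-(-1)^{|X|}X\delta ,$$
where $d$ acts entrywise. The factor $J$ makes $\partial$ a derivation of the graded matrix algebra. Define the differential $d$ of $C$ by
$$\boxed{\ \partial\delta+\delta^2=0,\qquad\nabla\tau=0,\qquad\nabla\sigma=\tau.\ } \tag{5}$$
These equations respect the triangular shapes of $\delta$ and $\tau$, and they prescribe $d$ on each generator. The first gives $\partial^2\delta=\delta^3-\delta^3=0$ and $\nabla^2=\partial^2$. The other two then give $\partial^2\tau=\partial^2\sigma=0$. Hence $d^2=0$.

The only nonzero entry of $\delta^2$ is $cb$, in position $(1,3)$, and
$$\delta\sigma-\sigma\delta=\begin{pmatrix}\omega_1&*&*\\ ba&\omega_2&*\\0&-ac&\omega_3\end{pmatrix}.$$
So **the first equation of (5), together with the entries of the third below the diagonal, is exactly the Ginzburg differential (1).** The remaining entries of the third equation read
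$$ds_i=\omega_i-t_i,\qquad dw_{ij}=\pm u_{ij}+(\text{an expression in the entries of }\delta,\sigma). \tag{6}$$
The second equation reads
$$dt_i=0,\qquad du_{ij}=(-1)^i\bigl(t_i\delta_{ij}+\delta_{ij}t_j\bigr)-\begin{cases}cu_{23}+u_{12}b&\text{if }(i,j)=(1,3),\\0&\text{otherwise.}\end{cases} \tag{7}$$
All generators have nonnegative degree. Adjoining them in order of degree shows that $C$ is a cell extension of $k[t_1]\sqcup k[t_2]\sqcup k[t_3]$.

Let $B\subset C$ be the dg subcategory generated by the entries of $\delta$ and $\tau$. For $i=1,2,3$, let $T_i$ be the twisted complex $\bigoplus_{j\le i}x_j[j-1]$, twisted by the upper left $i\times i$ block of $\delta$. Thus
$$0=T_0\subset T_1\subset T_2\subset T_3,\qquad T_i/T_{i-1}=x_i[i-1],$$
and $\operatorname{End}(T_3)$ is the matrix algebra with differential $\nabla$. The closed endomorphism $\tau$ is upper triangular, so it preserves each $T_i$.

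Let $\hat B\subset\hat C$ be the dg categories of twisted complexes over $B$ and $C$ on the objects $x_i$ and $T_i$, for $i=1,2,3$. By (T1), $\mathcal D(\hat C)\simeq\mathcal D(C)$.

### Identification with the local model

**Lemma 3.** *The functor*
$$\mathcal D(\hat B)\to\operatorname{Fun}(\Delta^2,\mathcal N),\qquad M\mapsto\bigl(M(T_3)\to M(T_2)\to M(T_1)\bigr),$$
*with $t$ acting by $\tau$, is an equivalence.*

*Proof.* By (T2), this functor is restriction along the dg functor $R\otimes k[1<2<3]\to\hat B$ given by the $T_i$, their inclusions and $\tau$. Each $x_i$ is built from the $T_j$ by a cone and a shift. By (T1), it suffices to prove the following claim:

> $H_*\operatorname{Hom}(T_j,T_i)$ has basis $1,\tau,\tau^2,\dots$ if $j\le i$, and vanishes if $j>i$.

For $i<j$, let $E_{ij}$ be the free $k[t_i]$–$k[t_j]$-bimodule on $\delta_{ij}$ and $u_{ij}$, with $d\delta_{ij}=0$ and $du_{ij}=(-1)^i(t_i\delta_{ij}+\delta_{ij}t_j)$. As a left $k[t_i]$-module it has the basis
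$$\delta_{ij},\qquad u_{ij}t_j^n,\qquad d(u_{ij}t_j^n)\qquad(n\ge0).$$
So it is the direct sum of $k[t_i]\delta_{ij}$ and a contractible left module.

By (7), we have $B(x_{i+1},x_i)=E_{i,i+1}$, and there is an exact sequence of complexes
$$0\to E_{12}\otimes_{k[t_2]}E_{23}\to B(x_3,x_1)\to E_{13}\to0 .$$
The homologies of the outer terms have bases $t_1^ncb$ and $t_1^na^*$, for $n\geq 0$. Since $da^*=cb$, the connecting map is an isomorphism. Hence $B(x_3,x_1)$ is acyclic.

Up to shifts, $\operatorname{Hom}(T_j,x_m)$ is the sum of the $B(x_r,x_m)$ for $m\le r\le j$, with differential twisted by right multiplication with $\delta$. It is zero for $m>j$ and equals $k[t_j]$ for $m=j$. For $m<j$, it is the cone of the quasi-isomorphism
$$k[t_m]\xrightarrow{\ \cdot\,\delta_{m,m+1}\ }E_{m,m+1},$$
after dividing out the acyclic subcomplex $B(x_3,x_1)$ in the case $(m,j)=(1,3)$. So it is acyclic whenever $m\ne j$.

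Now filter $T_i$ by the $T_m$. It follows that $\operatorname{Hom}(T_j,T_i)$ is acyclic for $j>i$. For $j\le i$, taking the $(j,j)$ entry is a quasi-isomorphism onto $k[t_j]$, and it sends $\tau^n$ to $t_j^n$. This proves the claim. ∎

**Proposition 4.** *There is an equivalence $\mathcal D(C)\simeq\mathcal V$ under which $\varrho_i$ is restriction along $R\to C$, $t\mapsto(-1)^{i-1}t_i$.*

*Proof.* Let $R'$ be obtained from $R$ by freely adjoining $s$ with $ds=t$. By Lemma 1, $k\to R'$ is a quasi-isomorphism, and hence so is the augmentation $R'\to k$. Thus $\mathcal D(R')\to\mathcal D(R)$ is identified with $F$.

Map $R\to\hat B$ by $t\mapsto\tau\in\operatorname{End}(T_3)$. We claim that $s\mapsto\sigma$ gives an isomorphism
$$\hat B\sqcup_RR'\cong\hat C .$$
Ignoring differentials, each $T_i$ is a direct sum of shifts of the $x_j$, and the inclusions and projections lie in $\hat B$. Therefore freely adjoining an endomorphism $\sigma$ of $T_3$ is the same as freely adjoining its nine entries. The differentials agree because $ds=t$ becomes $\nabla\sigma=\tau$.

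Lemmas 2 and 3 now give
$$\mathcal D(C)\simeq\mathcal D(\hat C)\simeq\mathcal D(R')\times_{\mathcal D(R)}\mathcal D(\hat B)\simeq\mathcal D(k)\times_{\mathcal N}\operatorname{Fun}(\Delta^2,\mathcal N)=\mathcal V ,$$
where a $\hat C$-module $M$ corresponds to an object with $N_i=M(T_i)$.

The projection $\pi_i:T_i\to x_i$ is closed of degree $1-i$ and satisfies $\pi_i\tau=t_i\pi_i$. It gives a natural exact sequence
$$0\to M(x_i)\xrightarrow{\ \cdot\,\pi_i\ }M(T_i)\to M(T_{i-1})\to0 .$$
The first map lowers degrees by $i-1$, commutes with $d$, and intertwines $t_i$ with $\tau$. By the sign rule and (4), we obtain $\varrho_iM\simeq\theta^{i-1}M(x_i)$, where $t$ acts on $M(x_i)$ by $t_i$. ∎

## 5. Proof of the theorem

**Part (a).** Choose a cycle representing the generator of $H_1(\Omega S^2;k)$. Since $R$ is free, this defines a map of augmented dg algebras $R\to C_*(\Omega S^2;k)$. By (T4) it is a quasi-isomorphism and identifies $F$ with pullback along $S^2\to*$.

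The right adjoint of $F$ is $G=\operatorname{RHom}_R(k,-)$. The bimodule sequence $0\to tR\to R\to k\to0$ gives a natural fibre sequence
$$FGN\to N\to\operatorname{Hom}_R(tR,N)$$
whose first map is the counit. Evaluation at $t$ and the sign rule identify the last term with $\theta N[-1]$. So the cotwist is the equivalence $\theta[-2]$.

By the triangle identity, $F$ applied to the unit $V\to GFV$ is a section of the counit at $FV$. Its cofibre is therefore naturally $\theta FV[-2]$. Forgetting the $R$-action shows that the twist is $[-2]$. Hence $F$ is spherical.

**Part (b).** Take a copy $C_v$ of $C$ for each triangle $v$. For a side $h=(v,i)$, write $t_h,s_h$ for its generators $t_i,s_i$. By Proposition 4, $\mathcal F_{\mathcal T}(h)$ is restriction along $R\to C_v$, $t\mapsto\epsilon_ht_h$. Since $\operatorname{Exit}(\Gamma)$ has no composable non-identity arrows,
$$\mathcal H(\Gamma,\mathcal F_{\mathcal T})\simeq\prod_v\mathcal D(C_v)\times_{\prod_h\mathcal D(R)}\prod_e\mathcal D(R).$$
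The map $\coprod_hR\to\coprod_vC_v$ is a cell extension. By Lemma 2, this pullback is $\mathcal D(K)$, where
$$K=\Bigl(\coprod_vC_v\Bigr)\sqcup_{\coprod_hR}\Bigl(\coprod_eR\Bigr).$$

The objects of $K$ are the edges of $\mathcal T$. It is freely generated by one loop $t_e$ for each edge and by all generators of the $C_v$ except the $t_h$, which become $\epsilon_ht_{e(h)}$. By (6),
$$ds_h=\omega_h-\epsilon_ht_{e(h)}.$$

Choose one side $h$ of each edge $e$, and call the other side $h'$ if $e$ is internal. Make the following replacements of generators, in order:

1. In each triangle, replace each $u_{ij}$ by $dw_{ij}$.
2. For each edge, replace $t_e$ by $ds_h$.
3. For each internal edge, replace $s_{h'}$ by $l_e=s_h+s_{h'}$.

Each step replaces a generator by plus or minus itself plus an expression in the other generators. So the result is again a free generating set.

Since $\epsilon_h=-\epsilon_{h'}$, we have $dl_e=\omega_h+\omega_{h'}$, which is (2). Thus the arrows $a,b,c,a^*,b^*,c^*$ of all triangles, together with the $l_e$, generate a copy of $\mathscr G$. The remaining generators form pairs $(w_{ij},dw_{ij})$ and $(s_h,ds_h)$. By Lemma 1, $\mathscr G\to K$ is a quasi-equivalence. Therefore
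$$\mathcal H(\Gamma,\mathcal F_{\mathcal T})\simeq\mathcal D(K)\simeq\mathcal D(\mathscr G).$$

**Part (c).** Under this equivalence, the value at $e$ of the section corresponding to $M$ has underlying complex $M(e)$. So $\mathcal H_{\Gamma^\circ}(\Gamma,\mathcal F_{\mathcal T})$ is the full subcategory of $\mathcal D(\mathscr G)$ on the modules that are acyclic at every boundary edge.

Let $Z$ be the zero ring, regarded as a dg category with one object, so that $\mathcal D(Z)=0$. Apply Lemma 2 to the cell extension $\coprod_ek\subset\mathscr G$ and the functor
$$\coprod_ek\longrightarrow\coprod_{e\text{ internal}}k\ \sqcup\coprod_{e\text{ boundary}}Z .$$
The pullback in the lemma is the full subcategory just described. The pushout is $\mathscr G$ with the identities of the boundary edges set to zero, and its modules are exactly the $\mathscr G^\circ$-modules. Hence
$$\mathcal H_{\Gamma^\circ}(\Gamma,\mathcal F_{\mathcal T})\simeq\mathcal D(\mathscr G^\circ).\qquad∎$$
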